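# Plane oriented spanners for all point sets in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every set of points in the plane with no three collinear has a crossing-free oriented straight-line graph of constant oriented dilation. This settles an open problem of Buchin et al. The result was previously known only for points in convex position. The graph can be built in polynomial time, and its total length is within a constant factor of that of a minimum spanning tree. In contrast with undirected plane spanners, its degree cannot be bounded: degree $n-1$ is sometimes necessary.

## 1. Introduction

Let $P$ be a set of $n\ge 3$ points in the plane. An *oriented graph* on $P$ is a directed graph with at most one arc between any two points. Arcs are straight segments, weighted by length, and the graph is *plane* if no two of them cross. For distinct $p,q\in P$ let

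$$\Delta(pq)=\min_{x\in P\setminus\{p,q\}}\bigl(|pq|+|qx|+|xp|\bigr).$$

No oriented graph has a round trip through $p$ and $q$ shorter than $\Delta(pq)$. An *oriented $t$-spanner* is an oriented graph in which every pair $p,q$ lies on a directed closed walk of length at most $t\,\Delta(pq)$. The least such $t$ is the *oriented dilation*.

### Previous results

Buchin, Gudmundsson, Kalb, Popov, Rehs, van Renssen and Wong [6] introduced oriented spanners. For points in **convex position**, they showed that the greedy triangulation has an orientation of dilation at most $7.2\,t_g$, where $t_g$ bounds its undirected stretch. Bose et al. [4] recently proved $t_g<17.814$ in this case. For general point sets, every orientation of the greedy triangulation can have large dilation [6].

If **crossings are allowed**, Buchin et al. [7] obtained dilation $2+\varepsilon$ with $O(n)$ arcs. The work of Bhore et al. [3] and of Filtser and Spector [9] lowered this to $3/2+\varepsilon$.

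The conclusion of [7] states: "Developing algorithms for constructing plane oriented $O(1)$-spanners for general two-dimensional point sets remains an open problem." To my knowledge, even their existence was unknown.

### New results

Three collinear points have no strongly connected plane oriented graph. We therefore assume throughout that no three points of $P$ are collinear.

**Theorem 1.** *$P$ has a plane oriented $t$-spanner with $t<5\cdot10^8$ whose total length is at most $2\cdot 10^8$ times that of a minimum spanning tree of $P$. It can be computed in polynomial time on a real RAM.*

The main step is the following undirected statement.

**Theorem 2.** *One can compute in polynomial time a triangulation $T$ of $P$ such that*

1. *any two points $p,q\in P$ are joined in $T$ by a path of length at most $251\,|pq|$, and*
2. *every edge $e$ of $T$ lies on a triangular face of perimeter at most $32000\,\Delta(e)$.*

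Undirected spanners can be plane, light and of bounded degree at the same time [2]. For oriented spanners, the third property is impossible.

**Theorem 3.** *For every $t\ge1$ and $n\ge3$ there is a set of $n$ points in convex position on which every plane oriented $t$-spanner has a vertex of degree $n-1$.*

The constants are not optimised. In particular, Theorem 1 does not improve the numerical bound known for convex position.

### The idea

Ashvinkumar, Gudmundsson, Levcopoulos, Nilsson and van Renssen [2] delete the fan of Delaunay edges lying between two retained edges at a vertex. They simulate each missing edge by a short walk along the face that replaces it. Their aim is local routing in a sparse graph.

A similar step in our construction creates short cycles. The Delaunay triangulation need not have them: take many nearly collinear points, and one distant point on each side of their line. We delete the fan of long edges between two short edges, close the two short edges into a triangle, and simulate each deleted edge by walking around that triangle. Later, the missing direction of an arc is simulated by walking around a face in the same way. The weight bound comes from the pruning step of [2].

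Fans must be deleted at every scale. The main new point is that the resulting detours do not accumulate (Lemma 9).

## 2. Preliminaries

A *segment* has both endpoints in $P$. Two distinct segments *cross* if their relative interiors meet. We write $\operatorname{dist}_G$ for distance in a graph $G$, and $\operatorname{len}(G)$ for its total length. Each side of a triangle is at most half its perimeter, so $|e|\le\Delta(e)/2$.

Let $\Gamma$ be a set of pairwise noncrossing segments, called *constraints*. A segment is *$\Gamma$-visible* if it crosses no constraint. Let $d_\Gamma$ denote distance in the graph of all $\Gamma$-visible segments.

In proving Theorem 2 we may assume that no four points are cocircular. To arrange this, move the points so slightly that no triple changes orientation and no distance changes by a factor of more than $1.001$. We prove the theorem with constants $250$ and $31200$, which leaves room for this perturbation.

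Let $T(\Gamma)$ be the constrained Delaunay triangulation. It is a triangulation of $P$ containing $\Gamma$, and it can be computed in polynomial time. Bose and Keil [5] proved that the ends of any $\Gamma$-visible segment $pq$ are joined in $T(\Gamma)$ by a path of length at most $\frac{4\pi\sqrt3}{9}|pq|$. Hence

$$\operatorname{dist}_{T(\Gamma)}\le\tau\, d_\Gamma,\qquad \tau:=2.42. \tag{1}$$

We also use the standard description of shortest paths among obstacles.

**Lemma 4.**

*(a) If a polygonal curve from $a\in P$ to $b\in P$ avoids the relative interiors of all constraints, then $d_\Gamma(a,b)$ is at most its length.*

*(b) On a segment $pq$, mark $p$, $q$ and all points where it crosses a constraint. Let $z,z'$ be equal or consecutive marks. Let $y=z$ if $z\in\{p,q\}$, and otherwise let $y$ be either endpoint of the constraint through $z$. Define $y'$ likewise. Then*

$$d_\Gamma(y,y')\le |yz|+|zz'|+|z'y'|.$$

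*Proof.* For (a), cut the curve at the points of $P$ that it visits and pull each piece taut. The result is a path of $\Gamma$-visible segments that is no longer than the curve.

Part (b) is immediate if $z=z'$ or $pq\in\Gamma$. Otherwise, move $z$ and $z'$ slightly towards each other along $pq$. The curve $y\,z\,z'\,y'$ then satisfies (a). Let the displacement tend to zero. ∎

## 3. Replacing fans by triangles

Fix a triangulation $S$ of $P$ and a threshold $\rho>0$. An edge of $S$ is *short* if its length is at most $\rho$, and *long* otherwise.

A *corner* is a triple $(u,v,\sigma)$, where $uv$ is a short edge and $\sigma$ is a direction of rotation, with the following property. The ray from $v$ through $u$, rotated about $v$ in direction $\sigma$, meets another short edge at $v$ before it has turned by $\pi$.

Let $vw$ be the first short edge it meets. The triangle $uvw$ is the *ear* of the corner. It has *pivot* $v$, *first side* $uv$, *second side* $vw$ and *chord* $uw$. The chord need not be an edge of $S$.

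**Lemma 5.**

*(a) An ear contains no point of $P$ other than its vertices. Every edge of $S$ that crosses its chord is long and is incident to its pivot.*

*(b) Suppose two ears with the same direction have crossing chords. Then the segment joining their pivots is the first side of one ear and the second side of the other.*

*Proof.* (a) Let $u=x_0,x_1,\dots,x_m=w$ be the neighbours of $v$ in $S$ that lie in the angle $uvw$, in angular order. For $0<i<m$, the edge $vx_i$ is long. The ear lies in the disk of radius $\rho$ about $v$, so these $x_i$ lie strictly beyond the line $uw$.

Consecutive edges $vx_i$ and $vx_{i+1}$ make an angle less than $\pi$, so $vx_ix_{i+1}$ is a face of $S$. These faces cover the ear, and their sides $x_ix_{i+1}$ miss its interior. Thus the ear contains no other point of $P$, and the only edges meeting its interior are the $vx_i$ with $0<i<m$.

(b) Let the ears be $uvw$ and $u'v'w'$. Follow $uw$ from the crossing point into the triangle $u'v'w'$. By (a), it cannot end inside that triangle, and it cannot cross the short edges $u'v'$ and $v'w'$. It therefore ends at $v'$, so $v'\in\{u,w\}$. Symmetrically, $v\in\{u',w'\}$. Hence $vv'$ is a side of both ears.

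Both ears contain the crossing point, so they lie on the same side of the line $vv'$. Suppose the common direction is counterclockwise; the other case is symmetric. Direct the first and second sides of each ear away from its pivot. An ear then lies to the left of its first side and to the right of its second side. The two ears give $vv'$ opposite directions, so it is the first side of one and the second side of the other. ∎

A **pass** takes $S$, $\rho$ and a set of corners. The corners must all have the same direction, and their first sides must have length at most $\rho/20$. The pass does the following.

1. Choose a maximal subset of the corners whose chords are pairwise noncrossing.
2. Let $\Gamma'$ consist of the chosen chords and all short edges of $S$.
3. Return $\Gamma'$ and $T(\Gamma')$.

By Lemma 5(a), the segments of $\Gamma'$ are pairwise noncrossing. Moreover, each chosen ear is a face of every triangulation containing $\Gamma'$.

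**Lemma 6.** *After a pass, $d_{\Gamma'}\le1.2\operatorname{dist}_S$.*

*Proof.* It suffices to show $d_{\Gamma'}(p,q)\le 1.2\,|pq|$ for an edge $pq$ of $S$ that crosses a chosen chord. By Lemma 5(a), $|pq|>\rho$, and every chosen ear whose chord crosses $pq$ has pivot $p$ or $q$.

At most one such ear has pivot $p$. Indeed, its first side must be the first short edge met when $pq$ is rotated about $p$ against the common direction. If this ear exists, let $pa$ be its first side and let $z$ be the point where its chord crosses $pq$. Otherwise put $a=z=p$. Define $a'$ and $z'$ in the same way at $q$.

A chosen ear is an empty triangle with sides in $\Gamma'$, so no segment of $\Gamma'$ enters its interior. Hence $p,z,z',q$ occur in this order, possibly with equalities. Lemma 4(b) and the triangle inequality give

$$
\begin{aligned}
d_{\Gamma'}(p,q)&\le |pa|+|az|+|zz'|+|z'a'|+|a'q|\\
&\le |pq|+2|pa|+2|qa'|\\
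&\le |pq|+\rho/5\ \le\ 1.2\,|pq|.\qquad\blacksquare
\end{aligned}
$$

## 4. Proof of Theorem 2

### 4.1 The construction

Put $R_0=0$. As long as some segment $e$ has $\Delta(e)>R_{j-1}/10$, define

$$R_j=13000\cdot\min\{\Delta(e):\Delta(e)>R_{j-1}/10\}.$$

Let $R_J$ be the last value defined. A segment $e$ has *class $j$* if $R_{j-1}/10<\Delta(e)\le R_j/10$. Every segment has a class, and every class is nonempty, so $J\le\binom n2$. For $e$ of class $j$,

$$R_j\ge1300\,R_{j-1},\qquad |e|\le R_j/20,\qquad R_j\le13000\,\Delta(e). \tag{2}$$

We construct constraint sets $\emptyset=\Gamma_0\subseteq\Gamma_1\subseteq\dots\subseteq\Gamma_J$ such that

$$\text{every segment of }\Gamma_j\text{ has length at most }1.2R_j. \tag{3}$$

Write $T_j=T(\Gamma_j)$ and $d_j=d_{\Gamma_j}$. The output is $T=T_J$.

Stage $j$ starts from $T_{j-1}$. Put $R=R_j$ and $r=R/20$, and let $E_j$ be the set of edges of $T_{j-1}$ of class $j$.

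**Lemma 7.** *Each $e\in E_j$ shares an endpoint with another edge of $T_{j-1}$ of length at most $R$.*

*Proof.* Let $e=uv$. Some third point $x$ has $|vx|\le\Delta(e)/2\le r$. If $vx$ is $\Gamma_{j-1}$-visible, put $y=x$. Otherwise take the constraint that crosses $vx$ nearest to $v$, and let $y$ be an endpoint of it other than $u$.

In both cases $y\notin\{u,v\}$. Lemma 4(b) and (3) give $d_{j-1}(v,y)\le r+1.2R_{j-1}$. By (1) and (2), $T_{j-1}$ has a path from $v$ to $y$ of length less than $R$. Some edge of this path has exactly one endpoint in $\{u,v\}$. ∎

By Lemma 7, we can fix for each $e\in E_j$ one corner $(u,v,\sigma)$ of $T_{j-1}$ at threshold $R$ with $e=uv$. Call $e$ *served* once it has been a side of an ear chosen during this stage.

Stage $j$ consists of four passes, each applied to the triangulation returned by the one before:

| Pass | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
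| Threshold | $R$ | $R+r$ | $R+2r$ | $R+3r$ |
| Direction | clockwise | clockwise | counterclockwise | counterclockwise |

Each pass receives those fixed corners that have its direction and belong to edges not yet served. Their ears are determined by the current triangulation and threshold. The fourth pass returns $\Gamma_j$.

A chord chosen at threshold $\rho$ has length at most $\rho+r$. So every constraint returned by a pass is short in the next pass, also when that pass belongs to the next stage. This has three consequences.

- Constraints are never removed. An edge that is short in some pass belongs to all later triangulations.
- Each fixed corner remains a corner throughout the stage, although its ear may change.
- Invariant (3) holds, since $R+4r=1.2R$.

There are $O(n^2)$ passes, and each takes polynomial time.

### 4.2 Every edge lies on a small face

**Lemma 8.** *Every edge of $E_j$ is served during stage $j$.*

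*Proof.* Suppose $e=uv$ is still not served after the first of the two passes with its direction. Let $uvw$ be its ear in that pass. By maximality, the chord $uw$ crosses the chord of a chosen ear.

The edge $e$ is not a side of that ear. By Lemma 5(b), that ear therefore has pivot $w$ and first side $vw$. Its chord is a segment $vw'$ crossing $uw$, so $vw'$ lies strictly inside the angle $uvw$.

In the next pass, $vw'$ is a short edge. Hence the second side $f$ of the new ear of $e$ lies strictly inside the old angle $uvw$. In the earlier pass, all edges of $E_j$ were short, and no short edge at $v$ lay strictly inside that angle. Thus $f\notin E_j$, and $f$ is not the first side of any chosen ear.

If the new ear of $e$ is chosen, then $e$ is served. Otherwise its chord crosses the chord of a chosen ear. By Lemma 5(b), $e$ is the second side of that ear, so again $e$ is served. ∎

Now let $e$ be any edge of $T$, and let $j$ be its class.

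**Case 1: $e\in T_{j-1}$.** By Lemma 8, $e$ is a side of an ear chosen in stage $j$. This ear is a face of $T$. By (2), its perimeter is at most

$$2\bigl(r+(R+3r)\bigr)=2.4R_j\le31200\,\Delta(e).$$

**Case 2: $e\notin T_{j-1}$.** Since $T$ contains $\Gamma_{j-1}$, the edge $e$ is $\Gamma_{j-1}$-visible. By (1), its ends are joined in $T_{j-1}$ by a simple path of length at most $\tau|e|<R_j$. The edges of this path are short in the first pass of stage $j$, so they belong to $T$.

Together with $e$, they form a simple cycle in $T$ of length at most $(1+\tau)|e|$. The face next to $e$ inside this cycle is a triangle contained in the convex hull of the cycle. Its perimeter is therefore at most $(1+\tau)|e|<2\Delta(e)$.

This proves part 2 of Theorem 2.

### 4.3 The detours do not accumulate

Write $\delta=\operatorname{dist}_T$. By (1) and Lemma 6, one pass increases $d_\Gamma$ by a factor of at most $1.2\tau$. Since $(1.2\tau)^4<72$,

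$$d_j\le72\,d_{j-1}. \tag{4}$$

Every edge of $T_j$ of length at most $R_{j+1}$ survives into $T$. So (1) also gives

$$\delta(p,q)\le\tau\,d_j(p,q)\qquad\text{if } j=J \text{ or } d_j(p,q)\le R_{j+1}/\tau. \tag{5}$$

Iterating (4) would give only $72^J$. The next lemma avoids this loss. Where the new constraints cross a route densely, we pay the factor $72$, but (5) makes that part of the route permanent. Where they cross it sparsely, the cost is only additive.

**Lemma 9.** *Let $\psi_j(L)=\max\{\tau L,\ 250(L-3.2R_j)\}$. For $0\le j\le J$ and all $p,q\in P$,*

$$\delta(p,q)\le\psi_j\bigl(d_j(p,q)\bigr).$$

*Proof.* We use downward induction on $j$. The case $j=J$ follows from (5). Assume the statement for some $j\ge1$, and put $R=R_j$.

The ratio $\psi_{j-1}(L)/L$ is nondecreasing, so $\psi_{j-1}(a)+\psi_{j-1}(b)\le\psi_{j-1}(a+b)$. It therefore suffices to prove $\delta(p,q)\le\psi_{j-1}(L)$ for a single $\Gamma_{j-1}$-visible segment $pq$ of length $L$.

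If $L\le R/\tau$, this follows from (5). So let $L>R/\tau$. Then $pq\notin\Gamma_{j-1}$, by (2) and (3). Since $250\cdot3.2R_{j-1}<R$, it is enough to prove

$$\delta(p,q)\le250L-R. \tag{6}$$

Let $p=z_0,z_1,\dots,z_m=q$ be the ends of $pq$ and its crossings with $\Gamma_j$, in order. Put $y_0=p$ and $y_m=q$. For $0<i<m$, let $y_i$ be the nearer endpoint of the constraint through $z_i$. By (3), $|y_iz_i|\le0.6R$.

Call an interval $z_iz_{i+1}$ *wide* if its length is at least $3R$, and let $h$ be the number of wide intervals. The other intervals form at most $h+1$ maximal runs. Split each run greedily into *blocks* of consecutive intervals, closing a block as soon as its length reaches $3R$. Each block is shorter than $6R$, and only the last block of a run can be shorter than $3R$. If there are $b$ blocks, of total length $L'$, then

$$b\le \frac{L'}{3R}+h+1. \tag{7}$$

*Cost of a wide interval.* Let $z_iz_{i+1}$ have length $\ell\ge3R$. Lemma 4(b) gives $d_j(y_i,y_{i+1})\le\ell+1.2R$. By the induction hypothesis,

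$$\delta(y_i,y_{i+1})\le\psi_j(\ell+1.2R)=250\ell-500R. \tag{8}$$

*Cost of a block.* Let the block run from $z_i$ to $z_k$ and have length $\ell$. Let $s\le2$ be the number of its ends that differ from $p$ and $q$.

The constraints crossing $pq$ do not belong to $\Gamma_{j-1}$, because $pq$ is $\Gamma_{j-1}$-visible. They also cross no segment of $\Gamma_{j-1}$. Thus Lemma 4(a) applies to the curve $y_i\,z_i\,z_k\,y_k$ and gives $d_{j-1}(y_i,y_k)\le\ell+0.6sR$. By (4),

$$d_j(y_i,y_k)\le72(\ell+0.6sR)\le518.4R<1300R/\tau .$$

By (2), inequality (5) applies. Since $72\tau<175$,

$$\delta(y_i,y_k)\le175\ell+105sR. \tag{9}$$

*Summing the costs.* If $h=0$, the values of $s$ add up to $2(b-1)$. By (7) and (9),

$$\delta(p,q)\le175L+210R(b-1)\le245L\le250L-R,$$

where the last step uses $L>R/\tau$.

If $h\ge1$, then (7), (8) and (9) give

$$
\begin{aligned}
\delta(p,q)&\le250(L-L')-500Rh+175L'+210Rb\\
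&\le250(L-L')+245L'-290Rh+210R\\
&\le250L-80R.
\end{aligned}
$$

In both cases (6) holds. ∎

Since $\Gamma_0=\emptyset$ and $R_0=0$, the case $j=0$ says that $\delta(p,q)\le250\,|pq|$. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

The triangles given by Theorem 2 may share edges, so they cannot always all be made directed cycles. The next lemma gets around this. It is a weighted version, for triangles, of the principle of Chvátal and Thomassen [8] that edges on short cycles can be put on short directed cycles.

**Lemma 10.** *The sides of any family of triangles on $P$ can be oriented, in polynomial time, so that every side of every triangle $F$ in the family lies on a directed closed walk of length at most $10\operatorname{per}(F)$. Here $\operatorname{per}$ denotes perimeter.*

*Proof.* A triangle has *level $i$* if its perimeter lies in $(3^{i-1},3^i]$. Process the nonempty levels in increasing order. For each level, run rounds $k=3,2,1$ in this order.

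In round $k$, as long as some triangle of the level has exactly $k$ unoriented sides, orient those sides along one cyclic order of that triangle. After round $k$, every triangle of the level has fewer than $k$ unoriented sides. In particular, when a triangle is handled in round 2 or round 1, its already oriented sides were oriented before that round began.

The *cost* of an arc $x\to y$ is the length of a shortest directed path from $y$ to $x$. The cost is at least $|xy|$, so it bounds the directed distance between $x$ and $y$ in both directions. We show by induction that arcs oriented at level $i$ have cost at most $3^{i+1}$. Arcs from earlier levels then have cost at most $3^i$.

- An arc oriented in round 3 lies on a directed triangle, so its cost is at most $3^i$.
- For an arc oriented in round 2, we return using the other new arc, of length at most $3^i/2$, and a path between the ends of the old side, of length at most $3^i$. The cost is at most $\frac32\cdot3^i$.
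- For an arc oriented in round 1, we return using paths between the ends of the two old sides. The cost is at most $2\cdot\frac32\cdot3^i=3^{i+1}$.

So each side of a level-$i$ triangle $F$ has cost at most $3^{i+1}<9\operatorname{per}(F)$. Adding the side itself gives the required closed walk. ∎

**Lemma 11.** *If $G$ is a connected graph with vertices in $P$ and at least two edges, then $\sum_{e\in G}\Delta(e)\le6\operatorname{len}(G)$.*

*Proof.* For each edge $e$, choose an endpoint of degree at least two, and let $f(e)$ be the next edge clockwise around it. The edges $e$ and $f(e)$ span a triangle, so $\Delta(e)\le2|e|+2|f(e)|$. Each edge occurs as $f(e)$ at most twice. ∎

We use the following pruning theorem. For every connected plane straight-line graph $T$ and every $\lambda>0$, one can compute in polynomial time a spanning subgraph $G$ with

$$\operatorname{dist}_G\le(1+1/\lambda)\operatorname{dist}_T,\qquad \operatorname{len}(G)\le(2\lambda+1)\operatorname{len}(\mathrm{MST}(T)).$$

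This is the method of Levcopoulos and Lingas [10], as extended to arbitrary plane graphs in [2, Section 4]. The same bounds follow from Althöfer et al. [1].

*Proof of Theorem 1.* Take $T$ from Theorem 2 and prune it with $\lambda=1$ to obtain $G$. Replacing each edge of $\mathrm{MST}(P)$ by a shortest path in $T$ shows that $\operatorname{len}(\mathrm{MST}(T))\le251\operatorname{len}(\mathrm{MST}(P))$. Hence

$$\operatorname{dist}_G(p,q)\le502\,|pq|,\qquad\operatorname{len}(G)\le753\operatorname{len}(\mathrm{MST}(P)).$$

For each edge $e$ of $G$, choose an incident face of $T$ of perimeter at most $32000\,\Delta(e)$. Let $H$ consist of the sides of these faces, oriented by Lemma 10. It is an orientation of a subgraph of $T$, so it is plane. By Lemma 11,

$$\operatorname{len}(H)\le32000\cdot6\cdot753\operatorname{len}(\mathrm{MST}(P))<2\cdot10^8\operatorname{len}(\mathrm{MST}(P)).$$

Let $Q$ be a shortest path from $p$ to $q$ in $G$. Each edge $e$ of $Q$ lies on a directed closed walk in $H$ of length at most $320000\,\Delta(e)$. Consecutive walks share a vertex, so together they form one directed closed walk through $p$ and $q$.

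If $Q$ is a single edge, then $\sum_{e\in Q}\Delta(e)=\Delta(pq)$. Otherwise Lemma 11 gives

$$\sum_{e\in Q}\Delta(e)\le6\cdot502\,|pq|\le1506\,\Delta(pq).$$

The oriented dilation of $H$ is therefore at most $320000\cdot1506<5\cdot10^8$. Every step takes polynomial time. ∎

## 6. Proof of Theorem 3

Choose $M\ge2$ with $M^2>6t$, and put $p_i=(M^i,M^{2i})$ for $1\le i\le n$. These points lie on a parabola, so they are in convex position. For $i<k$,

$$\tfrac12M^{2k}\le|p_ip_k|\le2M^{2k}.$$

Let $H$ be a plane oriented $t$-spanner on these points. Let $k\ge3$ and $1<i\le k$. Then $\Delta(p_1p_i)\le6M^{2k}$, so $p_1$ and $p_i$ lie on a directed closed walk of length at most $6tM^{2k}<M^{2k+2}$.

Any closed walk through $p_1$ and a point $p_l$ with $l>k$ has length at least $M^{2k+2}$. Our walk therefore stays within $\{p_1,\dots,p_k\}$. Since $H$ is oriented, the predecessor and successor of $p_i$ on the walk are distinct. Thus $p_i$ has at least two neighbours in $\{p_1,\dots,p_k\}$.

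Taking $k=3$ shows that $p_1$ is adjacent to $p_2$ and $p_3$. Now let $k\ge4$, and suppose $p_1$ is adjacent to $p_{k-1}$. The segment $p_1p_{k-1}$ crosses $p_ip_k$ whenever $1<i<k-1$. So the two neighbours of $p_k$ in $\{p_1,\dots,p_{k-1}\}$ must be $p_1$ and $p_{k-1}$. By induction, $p_1$ is adjacent to every other point. ∎
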